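\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\shape}{\Pi_\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{Locally Contractible Compacta Need Not Have Singular Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Mair asked whether the shape of the $\infty$-topos of sheaves on a
  space with a basis of contractible open sets is always the singular
  homotopy type of the space. We show that it is not, even for compact
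  metrizable spaces, and we determine how much of the comparison
  survives. Maps into a homotopy type $K$ agree on the two sides, for
  all such spaces, if and only if every component of $K$ is
  truncated. For any fixed $k$, it does not help to assume that there
  are arbitrarily fine covers whose non-empty $k$-fold intersections
  are contractible. The comparison also fails to be injective: every
  non-contractible connected finite complex with finite fundamental
  group receives an essential map from a weakly contractible compactum
  with a basis of contractible open sets.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

There are two standard ways to extract homotopical information from a
topological space $T$. Probing it with paths and simplices gives the
singular complex $\Sing T$. Probing it with open covers gives the
\emph{shape} $\shape T$ of its $\infty$-topos of sheaves, which is a
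pro-object in homotopy types~\cite[Section~7.1.6]{HTT}. The first
governs transport along paths, and the second governs sections of
constant sheaves. They are related by a natural map
\[
  c_T : \Sing T \longrightarrow \shape T,
\]
and when this is an equivalence we say that $T$ has \emph{singular
  shape} (cf.~\cite[Section~A.4]{HA}). Every CW complex has singular
shape, but the Warsaw circle does not.

One expects local contractibility to rule out such behaviour. In this
paper a space is \emph{locally contractible} if it has a basis of open
sets each of which is contractible in itself. For such spaces sheaf
cohomology with constant abelian coefficients is singular
cohomology~\cite{Sella,Petersen}. More generally, the $\infty$-topos
of \emph{hypercomplete} sheaves has shape
$\Sing T$~\cite[Corollary~3.4]{HPT}. Mair recently proved the same for
the shape of the associated condensed anima, and raised the question
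whether it holds for $\shape T$ itself, with no
hypercompletion~\cite[Section~2.1]{Mair}. The difficulty is that a
basis need not be closed under intersections. It then gives a
hypercover of $T$ by contractible sets, but it need not give a good
cover, and sheaves need not satisfy descent for hypercovers.

We answer the question in the negative, using compact metrizable
spaces. The map $c_T$ can fail to be an equivalence in two ways, and
we treat both.

First, $\Sing T$ can have more maps into a homotopy type $K$ than
$\shape T$ has. Theorem~\ref{thm:surj} says exactly when: $c_T$
induces an equivalence on maps into $K$, for all locally contractible
$T$, if and only if every component of $K$ is truncated. A single
compactum detects every other $K$. Given $k$, this compactum can be
chosen to have arbitrarily fine finite open covers in which every
non-empty intersection of at most $k$ members is contractible. In
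contrast, one cover with this property for all $k$ at once forces
singular shape. It follows that sheaf and singular cohomology with
coefficients in a spectrum agree on all locally contractible spaces
precisely when the spectrum is bounded above.

Secondly, $\shape T$ can have essential maps that $\Sing T$ does not
see. Theorem~\ref{thm:inj} shows that if $K$ is any non-contractible
connected finite complex with finite fundamental group, then there is
an essential map to $K$ from a locally contractible compactum all of
whose homotopy groups vanish. Similarly, a weakly contractible, locally
contractible compactum can carry a non-trivial vector bundle, or a
non-constant locally constant sheaf of spaces.

Both results come from one construction, given in
Section~\ref{sec:tel}. It spreads a telescope of increasingly
connected complexes over a Hilbert cube, and it includes variants of
classical spaces of Borsuk~\cite{Borsuk48} and
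Keesling~\cite{Keesling}. The point, explained in
Section~\ref{sec:slide}, is that one can obtain small contractible
open sets by constraining a single far-out coordinate of the cube
\emph{on one side only}. That coordinate can then be slid to a face of
the cube, over which the rest of the telescope has been collapsed.

\subsection*{Conventions}

Sheaves take values in the $\infty$-category of homotopy types, and
are not assumed to be hypercomplete. We identify homotopy types with
CW complexes. A homotopy type is \emph{truncated} if it is
$n$-truncated for some finite $n$. We write $[X,K]$ for the set of
unpointed homotopy classes of maps. A map is \emph{essential} if it is
not homotopic to a constant map; for a pointed map with connected
domain, it makes no difference whether or not the homotopy is required
to be pointed. A \emph{compactum} is a compact metrizable space, and
ANR stands for absolute neighbourhood retract.

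\section{Truncated Coefficients}
\label{sec:trunc}

Let $\Gamma(T;K)$ be the space of global sections of the constant
sheaf on $T$ with value $K$. By definition of the shape,
$\Gamma(T;K)\simeq\Map(\shape T,K)$. We use the following standard
facts.
\begin{itemize}
\item[(S1)] $\shape$ inverts homotopy equivalences, and the shape of a
  CW complex is its homotopy type; see~\cite[Appendix~A]{HA}
  or~\cite{Lehner}.
\item[(S2)] If $T$ is paracompact, there is a natural bijection
  $\pi_0\Gamma(T;K)\cong[T,K]$ \cite[Theorem~7.1.0.1]{HTT}.
\item[(S3)] If $T$ is the limit of a tower of compacta $T_n$, then
  $\colim_n[T_n,K]\to[T,K]$ is a bijection \cite[Chapter~I,
  \S5.3]{MS}.
\item[(S4)] The presheaf $U\mapsto\Map(\Sing U,K)$ on any space is a
  sheaf \cite[Theorem~A.3.1]{HA}.
\item[(S5)] A map of $n$-truncated sheaves on a space is an
  equivalence if it is one on all stalks \cite[Lemma~6.5.2.9]{HTT},
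  \cite[Lemma~A.3.9]{HA}.
\end{itemize}
By (S1), the counit $|\Sing T|\to T$ induces a map
$c_T:\Sing T\to\shape T$, and hence maps
\begin{equation}
  \label{eq:comp}
  c_T^* : \Gamma(T;K)\longrightarrow\Map(\Sing T,K).
\end{equation}
If $T$ is a compactum, then by (S2) the effect of \eqref{eq:comp} on
$\pi_0$ is the restriction $[T,K]\to[\,|\Sing T|,K]$.

The positive half of our first theorem is essentially
known~\cite{Petersen,HPT}. We include the proof because we use the
result again below.

\begin{lem}[truncated coefficients]
  \label{lem:trunc}
  If $T$ is locally contractible and every component of $K$ is
  truncated, then \eqref{eq:comp} is an equivalence.
\end{lem}
\begin{proof}
  Suppose first that $K$ is $n$-truncated. By (S4), the maps $c_U^*$,
  for $U$ open in $T$, form a map of $n$-truncated sheaves. By (S1),
  $c_U^*$ is an equivalence when $U$ is contractible. Such $U$ are
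  cofinal among the neighbourhoods of each point, so (S5) applies.

  In general, $T$ is the disjoint union of open path-connected
  subsets, and both sides of \eqref{eq:comp} turn this union into a
  product. So we may assume that $T$ is path-connected. Both sides are
  then the disjoint union of their values at the components of $K$,
  and we are reduced to the first case.
\end{proof}

\begin{rem}
  \label{rem:yoneda}
  A map of homotopy types that induces a bijection on $[-,K]$ for all
  truncated $K$ is an equivalence, since by the Yoneda lemma it is
  invertible after each Postnikov truncation. Hence, by
  Lemma~\ref{lem:trunc}, a locally contractible space has singular
  shape as soon as its shape is equivalent to some constant
  pro-object. So the examples below do not have the shape of any CW
  complex.
\end{rem}

\section{Pinched Telescopes}
\label{sec:tel}

Fix an integer $k\geq1$. Let $\Delta$ be the standard $k$-simplex and
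let $S=\Delta/\partial\Delta$. The product
$Q=\Delta\times\Delta\times\cdots$ is a Hilbert cube, and we write its
points as $x=(x_1,x_2,\ldots)$. Let $D_n$ be the product of the first
$n$ factors and $Q_{>n}$ the product of the others.

We use two facts about compact ANRs. First, if $X$, $Y$ and a closed
subset $A\subseteq X$ are compact ANRs, then $A\to X$ is a cofibration
and $X\cup_fY$ is a compact ANR for every
$f:A\to Y$~\cite[Chapter~V]{BorsukR}. Secondly, by theorems of Edwards
and Chapman, the product of a compact ANR with a Hilbert cube is
homeomorphic to the product of a finite polyhedron with a Hilbert
cube~\cite{Chapman}. Taking products of small open stars with small
open boxes, we obtain:
\begin{itemize}
\item[(Q)] If $P$ is a compact ANR, then every open cover of
  $P\times Q$ has a finite open refinement in which every non-empty
  intersection of members is contractible. In particular, $P\times Q$
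  is locally contractible.
\end{itemize}

\begin{defi}[pinching]
  \label{def:pinch}
  Let $A$ be a finite pointed CW complex and let $n\geq0$. We write
  $A[n]$ for the quotient of $Q\times A$ in which $(x,a)$ is
  identified with $(x,a')$ whenever $x_j\in\partial\Delta$ for some
  $j\leq n$. It comes with a projection $\pi:A[n]\to Q$.
\end{defi}

The space $A[n]$ is the product of $Q_{>n}$ with a compact ANR, namely
the result of attaching $D_n\times A$ to $D_n$ along the projection
from $(\partial D_n\times A)\cup(D_n\times\{*\})$. Collapsing the
contractible subspace $D_n$ of this ANR gives $S^{\wedge n}\wedge A$.
So the map
\begin{equation}
  \label{eq:q}
  q_n:A[n]\longrightarrow S^{\wedge n}\wedge A,
  \qquad [x,a]\mapsto x_1\wedge\cdots\wedge x_n\wedge a,
\end{equation}
is a homotopy equivalence. In particular $A[n]$ is $(n-1)$-connected.

\begin{defi}[zigzags]
  \label{def:zig}
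  A \emph{zigzag} consists of finite pointed CW complexes $A_n$
  ($n\geq0$) and $C_n$ ($n\geq1$), together with pointed maps
  \[
    \lambda_n:S\wedge C_n\longrightarrow A_{n-1},
    \qquad
    \rho_n:C_n\longrightarrow A_n .
  \]
  It induces the following maps over $Q$:
  \begin{align*}
    l_n&:C_n[n]\longrightarrow A_{n-1}[n-1],
    &[x,c]&\mapsto[x,\lambda_n(x_n\wedge c)],\\
    r_n&:C_n[n]\longrightarrow A_n[n],
    &[x,c]&\mapsto[x,\rho_n(c)].
  \end{align*}
\end{defi}

The map $l_n$ is well defined. Indeed, suppose that
$x_j\in\partial\Delta$. If $j<n$, then the fibre of $A_{n-1}[n-1]$
over $x$ is a point. If $j=n$, then $\lambda_n(x_n\wedge c)$ is the
base point for all $c$.

Let $M_n$ be the double mapping cylinder of $l_n$ and $r_n$,
parametrized by $[n-1,n]$. Glue the $M_n$ end to end, and write
\[
  M_{\leq n}=A_0[0]\cup M_1\cup\cdots\cup M_n,
  \qquad
  M=\bigcup_n M_{\leq n}.
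\]
There is a projection $\pi:M\to Q$ and a height function
$h:M\to[0,\infty)$, and the level set $h^{-1}(n)$ is $A_n[n]$.

\begin{defi}[the compactified telescope]
  \label{def:tel}
  Let $T_n$ be obtained by attaching $M_{\leq n}$ to
  $Q\times[n,\infty]$ along $(\pi,h):A_n[n]\to Q\times\{n\}$. It comes
  with a map $(\pi,h):T_n\to Q\times[0,\infty]$. Define
  $T_n\to T_{n-1}$ to be the canonical map on $M_{\leq n-1}$, and to
  be $(\pi,h)$ where $h\geq n-1$. The \emph{compactified telescope} of
  the zigzag is
  \[
    T=\varprojlim_n T_n .
  \]
\end{defi}

Nothing in the construction of $T_n$ involves the coordinates after
the $n$th. So
\begin{equation}
  \label{eq:P}
  T_n=P_n\times Q_{>n}
\end{equation}
for a compact ANR $P_n$, and $T$ is a compactum. The bonding map
$T_n\to T_{n-1}$ is the product of a map $P_n\to P_{n-1}\times\Delta$
with the identity of $Q_{>n}$. Since $P_n$ records the coordinates
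$x_1,\ldots,x_n$, it follows that $T$ is also the limit of the $P_n$.

The bonding maps out of $T_{n+1},T_{n+2},\ldots$ are bijective over
$\{h<n\}$. So $T\to T_n$ is a homeomorphism over $\{h<n\}$, and we can
identify $M$ with the open subset $\{h<\infty\}$ of $T$.

\begin{lem}[one-point fibres]
  \label{lem:fib}
  Let $m\geq1$.
  \begin{enumerate}
  \item The fibre of $(\pi,h):T\to Q\times[0,\infty]$ over $(x,s)$ is
    a single point if $s=\infty$, and also if $s>m$ and
    $x_m\in\partial\Delta$.
  \item If every $A_n$ is a point, then $T\to T_{m-1}$ is bijective
    over the set where $x_m\in\partial\Delta$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For $s=\infty$ the fibre is a point in every $T_n$. For
  $m<s<\infty$ it is the fibre over $x$ of $A_n[n]$ or of $C_n[n]$,
  for some $n>m$. This is a point when $x_m\in\partial\Delta$, which
  proves (1).

  For (2), the map is bijective over $\{h<m-1\}$, as noted above. Over
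  $\{h\geq m-1\}$ it is $(\pi,h)$. At finite heights its fibres are
  those of $A_n[n]=Q$, or those of $C_n[n]$ with $n\geq m$, and so are
  points when $x_m\in\partial\Delta$.
\end{proof}

\section{Sliding along a Coordinate}
\label{sec:slide}

Let $I$ be a non-empty \emph{proper} subset of the set of vertices of
$\Delta$. Write $\Delta_I$ for the open set of points whose
barycentric coordinates at the vertices in $I$ are all positive. Write
$b_I\in\partial\Delta$ for the barycentre of the face spanned by $I$.
When $k=1$, the sets $\Delta_I$ are the half-open intervals $[0,1)$
and $(0,1]$.

\begin{lem}[sliding]
  \label{lem:slide}
  Let $m\geq1$, and let
  $W=\{z\in T\mid\pi(z)_m\in\Delta_I,\ h(z)>m\}$.
  \begin{enumerate}
  \item There is a strong deformation retraction of $W$ onto
    $\{z\in W\mid\pi(z)_m=b_I\}$ that preserves $h(z)$ and preserves
    $\pi(z)_j$ for all $j\neq m$.
  \item If every $A_n$ is a point, the same holds with the condition
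    $h(z)>m$ omitted from the definition of $W$. In this case the
    deformation also preserves the image of $z$ in
    $P_{m-1}\times Q_{>m}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For $x\in Q$ with $x_m\in\Delta_I$ and for $t\in[0,1]$, let
  $\theta_t(x)$ be obtained from $x$ by replacing $x_m$ with
  $(1-t)x_m+t\,b_I\in\Delta_I$. Suppose that
  $x_m\in\Delta_I\cap\partial\Delta$. Then some barycentric coordinate
  of $x_m$ at a vertex outside $I$ is zero. That coordinate of $b_I$
  is zero as well, so $\theta_t(x)_m\in\partial\Delta$ for all $t$.
  Therefore, for all $A$ and $n$, the formula
  \[
    \theta_t[x,a]=[\theta_t(x),a]
  \]
  is well defined on the part of $A[n]$ where $x_m\in\Delta_I$.

  These maps commute with $\pi$ and with every $r_n$. They commute
  with $l_n$ when $n\neq m$, because $l_n$ feeds only the coordinate
  $x_n$ to $\lambda_n$. They commute with $l_m$ too if $A_{m-1}$ is a
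  point. The gluing along $l_m$ takes place at height $m-1$, so it
  does not occur in $W$ in case (1).

  Hence in both cases, acting trivially on heights, we get maps
  $\theta_t$ on the open subset $W_n\subseteq T_n$ defined by the same
  conditions as $W$, for every $n>m$. They are jointly continuous in
  the point and in $t$. This is because the defining quotient maps
  remain quotient maps when restricted over an open set, and when
  multiplied by $[0,1]$. They commute with the bonding maps, and so
  they induce the required deformation of $W=\varprojlim W_n$.

  In case (2), the induced deformation of
  $T_{m-1}=P_{m-1}\times\Delta\times Q_{>m}$ moves only the middle
  factor. This gives the last statement.
\end{proof}

\begin{thm}[local contractibility]
  \label{thm:lc}
  The compactified telescope of any zigzag has a basis of contractible
  open sets.
\end{thm}
\begin{proof}
  A point of finite height has an open neighbourhood homeomorphic to
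  an open subset of some $T_n$. By \eqref{eq:P} and (Q), it has
  arbitrarily small contractible open neighbourhoods.

  Now let $z$ lie over $(x,\infty)$, and let $O$ be a neighbourhood of
  $z$. The map $(\pi,h)$ is closed, and $z$ is the only point over
  $(x,\infty)$. So $O$ contains the preimage of a neighbourhood of
  $(x,\infty)$. Hence there are an integer $m$ and a convex open set
  $B\subseteq D_{m-1}$ containing $(x_1,\ldots,x_{m-1})$ such that $O$
  contains the preimage of $B\times Q_{>m-1}\times(m,\infty]$.

  Choose a vertex $i$ with $x_m\in\Delta_{\{i\}}$. The set $\{i\}$ is
  proper because $k\geq1$. Put
  \[
    N=(\pi,h)^{-1}\bigl(B\times\Delta_{\{i\}}\times Q_{>m}
    \times(m,\infty]\bigr).
  \]
  This is an open set with $z\in N\subseteq O$. By
  Lemma~\ref{lem:slide}(1) it deformation retracts onto the preimage
  of the convex set
  \[
    B\times\{b_{\{i\}}\}\times Q_{>m}\times(m,\infty].
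  \]
  Over this set the closed map $(\pi,h)$ is bijective by
  Lemma~\ref{lem:fib}(1), and so it is a homeomorphism. Thus $N$ is
  contractible.
\end{proof}

When the $A_n$ are trivial we can control intersections as well. This
is the reason for allowing $k>1$.

\begin{defi}[$k$-good covers]
  An open cover is \emph{$k$-good} if every non-empty intersection of
  at most $k$ of its members is contractible.
\end{defi}

\begin{prop}
  \label{prop:good}
  If every $A_n$ is a point, then every open cover of $T$ has a finite
  $k$-good refinement.
\end{prop}
\begin{proof}
  Since $T$ is the limit of the $P_n$, the given cover is refined by
  the preimage of an open cover of $P_{m-1}$, for some $m$. Put
  $Y=P_{m-1}\times Q_{>m}$, so that $T_{m-1}=Y\times\Delta$. Pull the
  cover of $P_{m-1}$ back to $Y$. By (Q) it has a finite open
  refinement $\mathcal O$ all of whose non-empty intersections are
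  contractible. The preimages in $T$ of the sets
  $O\times\Delta_{\{i\}}$, for $O\in\mathcal O$ and $i$ a vertex,
  refine the original cover.

  A non-empty intersection of at most $k$ of these sets is the
  preimage of a set $O'\times\Delta_I$, where $O'$ is contractible and
  $I$ has at most $k$ elements. Since $\Delta$ has $k+1$ vertices, $I$
  is proper. By Lemma~\ref{lem:slide}(2), the intersection deformation
  retracts onto the preimage of $O'\times\{b_I\}$. By
  Lemma~\ref{lem:fib}(2), this preimage is homeomorphic to $O'$.
\end{proof}

Local contractibility lets us compute the singular homotopy type of
$T$. It turns out that the points at infinite height do not
contribute.

\begin{prop}[singular homotopy type]
  \label{prop:sing}
  For any zigzag, the inclusion $M\to T$ is a weak homotopy
  equivalence.
\end{prop}
\begin{proof}
  Let $K$ be $j$-truncated and let $n>j+1$. Write $M_{\geq n}$ for the
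  part of $M$ where $h\geq n$. Then $M$ and $T_n$ are the homotopy
  pushouts of
  \[
    M_{\leq n}\longleftarrow A_n[n]\longrightarrow M_{\geq n}
    \qquad\text{and}\qquad
    M_{\leq n}\longleftarrow A_n[n]\longrightarrow Q\times[n,\infty]
  \]
  respectively. By \eqref{eq:q}, the space $A_n[n]$ is
  $(n-1)$-connected. So is $M_{\geq n}$, being a telescope of double
  mapping cylinders of $(n-1)$-connected spaces. So is
  $Q\times[n,\infty]$. For each of these three spaces, the inclusion
  of $K$ as the constant maps is an equivalence onto the space of maps
  into $K$.

  Consequently the restrictions from $[M,K]$ and from $[T_n,K]$ to
  $[M_{\leq n},K]$ are both bijections. Hence $[T_n,K]\to[M,K]$ is a
  bijection for all large $n$, and by (S3) so is $[T,K]\to[M,K]$.

  By Theorem~\ref{thm:lc} and Lemma~\ref{lem:trunc} we have
  $[T,K]\cong[\,|\Sing T|,K]$. Also $M$ is an ANR, so it has the
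  homotopy type of a CW complex. Thus $\Sing M\to\Sing T$ induces a
  bijection on $[-,K]$ for every truncated $K$, and
  Remark~\ref{rem:yoneda} applies.
\end{proof}

\section{Failure of Surjectivity}
\label{sec:surj}

Given $k\geq1$, let $B_k$ be the compactified telescope of the zigzag
in which every $A_n$ is a point and every $C_n$ is
\[
  C=S^0\vee S^1\vee\cdots\vee S^{k-1}.
\]
By Theorem~\ref{thm:lc} and Proposition~\ref{prop:good}, $B_k$ is a
locally contractible compactum in which every open cover has a finite
$k$-good refinement.

\begin{thm}[the comparison theorem is sharp]
  \label{thm:surj}
  Fix $k\geq1$. For a homotopy type $K$, the following are equivalent.
  \begin{enumerate}
  \item Every component of $K$ is truncated.
  \item $c_T^*:\Gamma(T;K)\to\Map(\Sing T,K)$ is an equivalence for
    every locally contractible space $T$.
  \item $c_T^*$ is surjective on $\pi_0$ for $T=B_k$.
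  \end{enumerate}
  In particular, $B_k$ does not have singular shape.
\end{thm}
\begin{proof}
  Lemma~\ref{lem:trunc} shows that (1) implies (2), and (2) clearly
  implies (3).

  Suppose that (1) fails. Then there is a base point of $K$ at which
  $\pi_jK\neq0$ for infinitely many $j$. For the zigzag defining
  $T=B_k$, the space $M_n$ is the double mapping cylinder of
  $Q\leftarrow C[n]\to Q$. Collapsing its two contractible ends and
  applying \eqref{eq:q} gives a homotopy equivalence
  \[
    e_n:M_n\longrightarrow\Sigma(S^{\wedge n}\wedge C)
    \cong S^{nk+1}\vee\cdots\vee S^{nk+k}
  \]
  that sends both ends to the base point. As $n$ varies, every
  dimension greater than $k$ occurs on the right. So we can choose
  pointed maps $u_n:\Sigma(S^{\wedge n}\wedge C)\to K$, infinitely
  many of which are essential. The maps $u_ne_n$ agree on overlaps,
  and the $M_n$ form a locally finite closed cover of $M$. So they
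  glue to a map $u:M\to K$.

  By Proposition~\ref{prop:sing}, $u$ determines an element of
  $[\,|\Sing T|,K]$. If (3) held, there would be a map $g:T\to K$ with
  $g|_M\simeq u$. By (S3), $g$ would factor up to homotopy through
  some $T_N$. For $n>N$, the map $M_n\to T_N$ has its image in the
  contractible subspace $Q\times[N,\infty]$. So $u_ne_n$, and hence
  $u_n$, would be inessential for all $n>N$. This is a contradiction.
\end{proof}

\begin{cor}[generalized cohomology]
  \label{cor:spectra}
  Let $E$ be a spectrum. The natural map from sheaf cohomology with
  constant coefficients $E$ to $E^*(\Sing T)$ is an isomorphism for
  all locally contractible spaces $T$ if and only if $\pi_jE=0$ for
  all sufficiently large $j$. If this condition fails, the map is not
  surjective for $T=B_k$, in any degree.
\end{cor}
\begin{proof}
  The constant sheaf functor is left exact, so it commutes with
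  $\Omega^\infty$. Hence in degree $i$ the map in question is
  $\pi_0(c_T^*)$ for $K=\Omega^\infty\Sigma^iE$. Now apply
  Theorem~\ref{thm:surj}.
\end{proof}

\begin{rem}[good covers]
  Suppose that a space $T$ has an open cover that is $k$-good for all
  $k$ at once. By the sheaf property and (S4), both sides of
  \eqref{eq:comp} are limits over the \v Cech nerve of this cover. By
  (S1), $c^*$ is an equivalence on each term. So $T$ has singular
  shape. Theorem~\ref{thm:surj} shows that no finite part of this
  hypothesis is enough, even if it is imposed on arbitrarily fine
  covers.
\end{rem}

\section{Failure of Injectivity}
\label{sec:inj}

To make $\Sing T$ trivial while keeping $\shape T$ non-trivial, we
need a tower of increasingly connected complexes with essential
composites. The maps of the tower must desuspend further and further,
so that it fits Definition~\ref{def:zig}. Periodic self-maps provide
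such towers.

\begin{defi}[periodic classes]
  \label{def:per}
  A \emph{periodic class} in a pointed CW complex $K$ consists of a
  finite connected pointed complex $V$, an integer $d\geq1$, and
  pointed maps $v:\Sigma^dV\to V$ and $u:V\to K$, such that the
  composite
  \[
    u_t=u\circ v\circ\Sigma^dv\circ\cdots\circ\Sigma^{(t-1)d}v
    \;:\;\Sigma^{td}V\longrightarrow K
  \]
  is essential for every $t\geq0$.
\end{defi}

\begin{prop}
  \label{prop:per}
  If $K$ has a periodic class, then there is an essential map to $K$
  from a weakly contractible, locally contractible compactum.
\end{prop}
\begin{proof}
  Take $k=1$, so that $S\wedge-$ is the reduced suspension. Let $A_0$
  be a point. For $n\geq1$, let $t_n$ be the least integer with
  $t_nd\geq n+1$, and put
  \[
    A_n=C_n=\Sigma^{t_nd-n-1}V,\qquad\rho_n=\mathrm{id}.
  \]
  The map $\lambda_1$ is necessarily constant. For $n\geq2$ there are
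  two cases. If $t_n=t_{n-1}$, then $\Sigma A_n=A_{n-1}$, and we let
  $\lambda_n$ be the identity. Otherwise $t_{n-1}d=n$, so that
  $A_{n-1}=V$ and $A_n=\Sigma^{d-1}V$, and we let $\lambda_n=v$.

  Let $T$ be the compactified telescope of this zigzag. It is locally
  contractible by Theorem~\ref{thm:lc}. Each $r_n$ is the identity, so
  $M_n$ is the mapping cylinder of $l_n$. Hence every $M_{\leq n}$
  deformation retracts onto $A_0[0]=Q$. So $M$ is weakly contractible,
  and by Proposition~\ref{prop:sing} so is $T$.

  It remains to identify the tower $(T_n)$ up to homotopy. Write
  $Y_n=A_n[n]$. Collapsing the contractible ANR $Q\times[n,\infty]$
  gives a homotopy equivalence $T_n\to M_{\leq n}/Y_n$. Under these
  equivalences, the bonding map $T_n\to T_{n-1}$ becomes the map of
  quotients induced by the inclusions of pairs
  \[
    (M_{\leq n},Y_n)\longrightarrow(M_{\leq n},M_n)
    \longleftarrow(M_{\leq n-1},Y_{n-1}).
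  \]
  Here the second inclusion induces a homeomorphism of quotients.

  For a cofibration $Y\subseteq X$ with $X$ contractible, the quotient
  $X/Y$ is homotopy equivalent to the suspension of $Y$, naturally in
  the pair. Moreover $Y_n\to M_n\simeq Y_{n-1}$ is $l_n$. So the
  bonding map corresponds to the suspension of $l_n$. Since
  $q_{n-1}l_n=(\Sigma^{n-1}\lambda_n)\,q_n$, we obtain homotopy
  equivalences
  \[
    T_n\simeq\Sigma^{n+1}A_n=\Sigma^{t_nd}V\qquad(n\geq1)
  \]
  under which $T_n\to T_{n-1}$ is $\Sigma^n\lambda_n$. This map is
  either the identity or $\Sigma^{t_{n-1}d}v$.

  Let $g:T\to K$ be the projection to $T_1\simeq\Sigma^{t_1d}V$
  followed by $u_{t_1}$. The composite $T_n\to T_1\to K$ is then
  $u_{t_n}$, which is essential. By (S3), $g$ is essential.
\end{proof}

To find periodic classes we use the following results. Let $p$ be a
prime.
\begin{itemize}
\item[(P1)] (Barthel, Heuts and Meier~\cite{BHM}.) A map of simply
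  connected finite complexes is a $p$-local equivalence if it induces
  isomorphisms on rational homotopy groups and on $v_n$-periodic
  homotopy groups for all $n\geq1$. For a space $K$, the latter groups
  are the colimits of sequences of pointed homotopy classes
  $[\Sigma^{j+td}V,K]_*$, taken along a $v_n$ self-map
  $\Sigma^dV\to V$ of a finite complex of type $n$. So a non-zero
  element of one of them gives a periodic class in $K$.
\item[(P2)] (Adams~\cite{Adams}.) Let $p$ be odd and $q=2p-2$. Let
  $S/p$ be the Moore spectrum, with inclusion $\iota:S^0\to S/p$ and
  pinch map $\partial:S/p\to S^1$. There is a map
  $\alpha:\Sigma^qS/p\to S/p$ inducing an isomorphism in complex
  $K$-theory, and the classes
  $\alpha_t=\partial\alpha^t\iota\in\pi^s_{tq-1}$ are non-zero for all
  $t\geq1$.
\item[(P3)] (See Toda~\cite[Chapter~XIII]{Toda}.) For $p$ odd, the
  $p$-part of $\pi^s_{q-1}$ is cyclic of order $p$, and is generated
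  by the suspension of an element of order $p$ in $\pi_{2p}(S^3)$. The
  $p$-part of $\pi^s_q$ is zero.
\end{itemize}

\begin{lem}
  \label{lem:per}
  Every non-contractible connected finite complex $K$ with finite
  fundamental group has a periodic class.
\end{lem}
\begin{proof}
  We begin with two reductions. Let $K'\to K$ be a pointed fibration
  whose fibre is $1$-truncated. A pointed map from a simply connected
  complex to $K'$ that becomes inessential in $K$ lifts to the fibre,
  and so it is already inessential. Hence a periodic class in $K'$
  gives one in $K$.

  The universal cover of $K$ is a finite complex. It is not
  contractible, since a non-trivial finite group cannot act freely on
  a contractible finite complex. So we may assume that $K$ is simply
  connected.

  Let $b$ be the rank of $\pi_2K$. Let $K'\to K$ be the principal
  bundle with fibre $(S^1)^b$ that is classified by a basis of
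  $H^2(K;\Z)$. Then $K'$ is simply connected, has the homotopy type of
  a finite complex, and has finite $\pi_2$. It is not contractible.
  For otherwise $K$ would be a model of $(\mathbb{CP}^\infty)^b$,
  which is impossible for a non-contractible finite complex. So we may
  also assume that $\pi_2K$ is finite.

  \smallskip\noindent\textbf{Case $\widetilde H_*(K;\QQ)=0$.} The
  rational homotopy groups of $K$ vanish. There is a prime $p$ for
  which the inclusion of the base point is not a $p$-local
  equivalence. By (P1), $K$ has a periodic class.

  \smallskip\noindent\textbf{Case $\widetilde H_*(K;\QQ)\neq0$.} Let
  $r$ be least with $\widetilde H_r(K;\QQ)\neq0$. Since $\pi_2K$ is
  finite, $r\geq3$. By the rational Hurewicz theorem there is a map
  $a:S^r\to K$ that is non-zero on rational homology. The rational
  stable cohomotopy of a finite complex is its rational cohomology. So
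  there is a stable map $K\to S^r$ whose composite with $a$ has degree
  $\delta\neq0$. Choose an odd prime $p$ that does not divide
  $\delta$, and put
  \[
    V=S^{r+q-1}\cup_pe^{r+q}.
  \]

  The complex $V$ is $(r+q-2)$-connected, and
  $\dim\Sigma^qV=r+2q\leq2(r+q-2)+1$ because $r\geq3$. So by the
  Freudenthal suspension theorem, $\alpha$ is the stabilization of a
  map $v:\Sigma^qV\to V$. By (P3) there is an element of order $p$ in
  $\pi_{r+q-1}(S^r)$ that stabilizes to $\alpha_1$. Extend it to a map
  $w:V\to S^r$.

  Stably, $w$ and $\partial\alpha$ agree on the bottom cell. Their
  difference therefore comes from $\pi^s_q/p$, which is zero by (P3).
  Hence the composite of $w$ with the $t$-fold iterate of $v$ is
  stably $\partial\alpha^{t+1}$. This is non-zero by (P2), and it lies
  in a finite $p$-group, so it remains non-zero after multiplication
  by $\delta$. Thus $u=aw$ and $v$ form a periodic class in $K$.
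\end{proof}

Combining Proposition~\ref{prop:per} with Lemma~\ref{lem:per} gives
our second main result.

\begin{thm}[essential maps from weakly contractible compacta]
  \label{thm:inj}
  Let $K$ be a non-contractible connected finite complex with finite
  fundamental group. Then there is a weakly contractible compactum $T$
  with a basis of contractible open sets, together with an essential
  map $T\to K$. In particular, $c_T^*$ is not injective on $\pi_0$.
  \qed
\end{thm}

\begin{cor}[vector bundles and monodromy]
  \label{cor:mono}
  \leavevmode
  \begin{enumerate}
  \item There is a weakly contractible, locally contractible compactum
    that carries a stably non-trivial complex vector bundle.
  \item There is a weakly contractible, locally contractible compactum
    that carries a locally constant sheaf with non-empty stalks and no
    global section. So locally constant sheaves of spaces on such a
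    compactum are not determined by transport along paths.
  \end{enumerate}
\end{cor}
\begin{proof}
  For (1), let $p$ be odd, and let $V$ be a mod $p$ Moore complex with
  $\widetilde K^0(V)\neq0$, of dimension large enough for $\alpha$ to
  be realized by a map $v:\Sigma^qV\to V$. By (P2), this map and a
  non-zero class $u:V\to BU$ form a periodic class. Apply
  Proposition~\ref{prop:per}.

  For (2), take an essential map $g:T\to S^2$ as in
  Theorem~\ref{thm:inj}. By (S2) we can regard it as a global section
  of the constant sheaf $S^2$. Let $F$ be the sheaf of paths from $g$
  to the base point section. Over a contractible open set the two
  sections are equivalent, so there $F$ is constant with value
  $\Omega S^2$. A global section of $F$ would make $g$ inessential. So
  $F$ has no global section, and in particular it is not constant. On
  the other hand, every functor from $\Sing T$ to homotopy types is
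  constant, since $\Sing T$ is contractible.
\end{proof}

\section{Related Work}
\label{sec:relw}

Sella~\cite{Sella} compared sheaf and singular cohomology without any
paracompactness assumption, and Petersen~\cite{Petersen} gave a short
proof using hypercovers. Haine, Porta and Teyssier~\cite{HPT} proved
the monodromy equivalence for locally constant hypersheaves on locally
weakly contractible spaces. Mair~\cite{Mair} proved that the condensed
shape of a locally contractible space is its singular homotopy type.
Our results show that hypercompletion cannot be removed from the
theorem of Haine, Porta and Teyssier. They also show that the
condensed shape and the sheaf-theoretic shape differ on some locally
contractible compacta. Lurie's treatment of singular
shape~\cite[Appendix~A]{HA} and Lehner's comparison theorems for
locally contractible $\infty$-topoi~\cite{Lehner} impose their
hypotheses on the $\infty$-topos. The spaces constructed here show
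that such hypotheses do not follow from the existence of a
contractible basis.

The geometry behind our examples is classical. The space $B_1$ is a
variant of Borsuk's compactum~\cite{Borsuk48}, which has homology in
infinitely many degrees and is not an ANR, although small
neighbourhoods in it contract inside larger ones. Essential maps out
of inverse limits of increasingly connected complexes go back to
Kahn~\cite{Kahn}. Taylor~\cite{Taylor} used the suspension coordinates
of the Adams tower to map such a limit onto the Hilbert cube.
Keesling~\cite{Keesling} used Taylor's map to form a cell-like image
of the Hilbert cube with non-trivial shape. The space in
Proposition~\ref{prop:per} is a version of Keesling's, built from an
arbitrary periodic class. Local contractibility of cell-like images
that are not ANRs was studied by Daverman and Walsh~\cite{DW}.

What we add to these constructions is the sliding argument of
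Section~\ref{sec:slide}, which gives contractible open sets and
$k$-good covers. We also add the determination of the admissible
coefficients in Theorem~\ref{thm:surj}, and the range of targets in
Theorem~\ref{thm:inj}. The latter depends on the Whitehead theorem of
Barthel, Heuts and Meier~\cite{BHM}.

\section{Conclusion}
\label{sec:con}

A basis of contractible open sets determines the shape of a space up
to protruncation, but not beyond, even for compact metrizable spaces.
The comparison between sheaves and paths holds on all such spaces
exactly for coefficients whose components are truncated. For every
non-contractible finite complex with finite fundamental group, it is
not even injective in general.

We do not know whether the compacta of Theorem~\ref{thm:inj} can be
chosen to have arbitrarily fine $k$-good covers for $k\geq2$. The
proof of Proposition~\ref{prop:good} does not apply to them, because
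sliding the $m$th coordinate does not commute with $l_m$. It would
also be interesting to know exactly which shapes locally contractible
continua can have. For continua that are locally $n$-connected, with
$n$ finite, Ferry~\cite{Ferry} answered this question in terms of
homotopy pro-groups. Here further invariants must enter. A locally
contractible compactum is covered by finitely many contractible open
sets, so its \v Cech cohomology has finite cup length. This excludes
the shape of $\prod_{n\geq1}S^n$, although all the homotopy pro-groups
of that space are stable.

\end{document}
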